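\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}

\begin{document}

\title{Adsorption of ideal randomly branched polymers in a semi-space: three types of transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an annealed randomly branched $N$--link polymer without excluded volume, one monomer of which is held near an impenetrable wall carrying a short-range potential. The integral Dyson equation is analysed with no gradient approximation, for any functionality of the monomers and a wide class of bond distributions. We prove that the surface exponent is $\theta=\frac52$ throughout the desorbed phase, and that the adsorption transition belongs to one of exactly three classes: first order, tricritical or second order. Their crossover exponents are $\phi=1,\frac34,\frac12$, and at the threshold $\theta=\frac32,\frac32,\frac74$. In each class we compute the free energy near the threshold, the finite-size crossover function and the limit law of the number of adsorbed monomers. All three classes occur already for 3--functional monomers with Gaussian bonds.
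\end{abstract}

\maketitle

\section{Introduction}

An ideal linear chain adsorbs on a flat wall with a short-range potential through a second order transition. The free energy per monomer grows as $\delta^{1/\phi}$, where $\delta$ is the distance to the threshold, and $\phi=\frac12$ whatever the shape of the potential. An annealed randomly branched polymer can adapt its architecture to the wall as well as its position. Its generating function therefore obeys a nonlinear equation, and the order of the transition has to be found anew.

Much of the earlier work concerns polymers with excluded volume. De'Bell, Lookman and Zhao \cite{debell} related the surface and bulk exponents of lattice trees. Janssen and Lyssy \cite{janssen} argued by field theory that $\phi=\frac12$ in all dimensions, including the mean-field range, and simulations support this in three and more dimensions \cite{hsu}. Rigorous bounds on the location of the threshold are discussed in \cite{madras}. Mean-field theories of annealed branched polymers in attractive potentials have been developed in connection with RNA \cite{nguyen,wagner,gkb}. In particular, Nguyen and Bruinsma \cite{nguyen} related the surface condensation of a solution of such polymers to Cahn's theory of wetting \cite{cahn}.

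For a single ideal polymer the known results are mainly about a non-adsorbing wall. Tamm, Nechaev and Erukhimovich \cite{tne} found that the partition function of a 3--functional Gaussian tree contains the factor $N^{-5/2}$. They replaced the integral Dyson equation by a differential one and chose its boundary value on physical grounds. Bouttier, Di Francesco and Guitter \cite{bdg} solved certain nearest-neighbour lattice models exactly, also with extra weights next to the wall, and Bousquet-M\'elou \cite{bm} derived limit laws for such models. For general symmetric bonds, Le Gall \cite{legall} proved that the probability to avoid a bare wall lies between two multiples of $1/N$.

In this work we keep the integral equation and allow a general short-range potential. We obtain the exact asymptotics of the partition function below, above and at the adsorption threshold, and we classify the possible transitions. The value $\phi=\frac12$ turns out to be one of three possibilities. To our knowledge, this classification and the finite-size asymptotics at the threshold have not been established before.

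Section II defines the model and states the result. Section III collects the bulk properties and some general estimates. In Section IV the Dyson equation is reduced to one scalar equation. Sections V--VII treat, in turn, the two phases, the threshold and the crossover region. Section VIII constructs walls of each class, and the last Section compares the results with earlier ones.

\section{The model and the result}

The coordinates parallel to the wall integrate out, so we keep only the normal coordinate $x$. A function is called {\it exponentially small} if it is $O(e^{-\eta x})$ as $x\to+\infty$ for some $\eta>0$, and {\it subexponential} if it is $O(e^{\eta x})$ for every $\eta>0$. The model has three ingredients.
\begin{itemize}
\item[--] The bond distribution $g(x)$ is an even, strictly positive, Lipschitz probability density, with $g$ and $g'$ exponentially small. The unit of length is fixed by $\int x^2g\,dx=2$.
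\item[--] The branching weights form a polynomial $f(u)=\sum_{j=0}^d f_ju^j$ of degree $d$, with $f_j\ge0$ and $f_0,f_1,f_2>0$. We normalize it by $f(1)=f'(1)=1$ and put $\gamma=f''(1)/2$.
\item[--] A monomer at $x$ has Boltzmann weight $w(x)=e^{\beta V(x)-U(x)}$ for $x\ge0$, and $w(x)=0$ for $x<0$. Here $U,V\ge0$ vanish at infinity, $\int V>0$, and $\int_0^\infty e^{\eta x}(|dU|+|dV|)<\infty$ for some $\eta>0$. The real parameter $\beta$ is the strength of the attraction.
\end{itemize}

Let $u(x)$ be the generating function of a branch attached to the point $x$, with fugacity $z$ per monomer. It is the power series solution of the Dyson equation
\be
u=g*T,\qquad T=z\,w\,f(u), \label{dyson}
\ee
where $*$ denotes convolution. The partition function $Z_N(x)$ of $N\ge2$ monomers, one of which is fixed at $x\geq 0$, is the coefficient of $z^N$ in
\be
\sigma(x)=z\,w(x)F(u(x)),\qquad F(u)=\int_1^u f .
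\ee
The model of \cite{tne} has Gaussian $g$, $f=(1+u)^2/4$, $U=0$ and $\beta=0$. Its variables are $t=1+u$ and $\epsilon=z/2$.

Linearizing (\ref{dyson}) gives the equation
\be
Lh\equiv h-g*(mh)=0,\qquad m=z\,w\,f'(u). \label{lin}
\ee
With a solution $\psi$ of (\ref{lin}) we associate, when they converge, the integrals
\be
I_V=\int\psi\,V\,T\,dx,\qquad I_1=\int\psi\,T\,dx,\qquad I_3=\frac z2\int w f''(u)\,\psi^3dx .
\ee

{\bf Theorem.} {\it There is a threshold $0<\beta_c<\infty$ with the following properties for every fixed $x\ge0$.

(i) For $\beta<\beta_c$ one has $Z_N(x)\sim A_\beta(x)N^{-5/2}$. For $\beta>\beta_c$ one has $Z_N(x)\sim A_\beta(x)N^{-3/2}e^{N\Lambda(\beta)}$ with $\Lambda(\beta)>0$. In both cases $A_\beta(x)>0$.

(ii) At $z=1$, $\beta=\beta_c$, Eq.~(\ref{lin}) has a nonzero subexponential solution $\psi$, unique up to a factor. It can be normalized to be positive and to satisfy exactly one of the three conditions in Table~\ref{tab}. With the corresponding constants, evaluated at the threshold,
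\be
\Lambda(\beta_c+\delta)\sim(\kappa\delta)^{1/\phi}\qquad(\delta\downarrow0). \label{free}
\ee

(iii) For $\beta=\beta_c+\delta$, uniformly when $\delta N^{\phi}$ stays bounded,
\be
Z_N(x)=\frac{A_0\,T(x)\psi(x)}{|\Gamma(1-\theta)|}\;N^{-\theta}
\left[\sum_{n=0}^\infty\frac{M_n}{n!}\,(\kappa\delta N^{\phi})^n+o(1)\right]. \label{cross}
\ee

(iv) The classes T and II occur for every $f$ and $g$. The class I occurs for every $f$ and every log-concave $g$, in particular for Gaussian bonds.}

\begin{table}[ht]
\caption{The three classes of the adsorption transition.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
class & $\psi$ at $+\infty$ & $\phi$ & $\theta$ & $\kappa$ & $A_0$ & $M_n$\\ \hline
I (first order) & integrable & $1$ & $3/2$ & $I_V/I_1$ & $(I_1/I_3)^{1/2}$ & $1$\\[2mm]
T (tricritical) & $\psi\to1$ & $3/4$ & $3/2$ & $(9\gamma/64)^{1/4}I_V$ & $\gamma^{-1/2}$ &
$\left(\dfrac{32}{27}\right)^{n/2}\dfrac{\Gamma(1+3n/4)}{\Gamma(1+n/2)}$\\[4mm]
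II (second order) & $\psi/x\to1$ & $1/2$ & $7/4$ & $\gamma^{1/2}I_V/2$ & $2(9\gamma)^{-1/4}$ &
$2^n\,\dfrac{\Gamma(3/4+n/2)}{\Gamma(3/4)}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Bulk properties and general estimates}

In the bulk ($w\equiv1$) the series is a constant $u_\infty(z)$ obeying $u_\infty=zf(u_\infty)$. Its radius of convergence is 1, and near $z=1$ it is an analytic function of $\lambda^{1/2}$ \cite{fs}:
\be
u_\infty=1-\xi+O(\lambda),\qquad \lambda=1-z,\qquad \xi=(\lambda/\gamma)^{1/2}. \label{bulk}
\ee

For $z>0$ the series $u$ is the increasing limit of the iterations of (\ref{dyson}) started from zero. It is therefore the {\it minimal} solution: it lies below every $\bar u\ge0$ with $\bar u\ge z\,g*(wf(\bar u))$. Such a $\bar u$ is called a supersolution. We call $(z,\beta)$ {\it admissible} if $u$ is finite at some point.

For an admissible pair $T$ is locally integrable. Take an interval $I\subset[0,\infty)$ with $|I|\le1$, and put $g_1=\min_{|x|\le1}g$. Then (\ref{dyson}) gives
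\be
\int_IT\;\ge\; z\,|I|\,\inf_Iw\,\left[f_0+f_2g_1^2\Big(\int_IT\Big)^2\right]. \label{mass}
\ee
This bounds $\int_IT$ from above. Hence $u$ and $u'=g'*T$ are bounded uniformly in $x$, and locally uniformly in $(z,\beta)$. In particular the radius of convergence $z_c(\beta)$ does not depend on $x$.

\subsection{Stability and continuity}

A bounded function $m\ge0$ is called {\it stable} if $Q(h)=\int mh\,Lh\,dx\ge0$ for all bounded $h$ of compact support. The next lemma holds for $w\equiv1$ as well. Its proof uses a cutoff argument familiar from Schr\"odinger operators \cite{bcn}.

{\bf Lemma 1.} {\it (a) If $Lk\ge0$ for some $k>0$, then $m$ is stable. If $Lk>0$, then (\ref{lin}) has no nonzero bounded solution.
(b) If $m$ is stable, a nonzero bounded real solution of (\ref{lin}) has a strict constant sign.
(c) A bounded nonnegative solution of (\ref{dyson}) is minimal if and only if its $m$ is stable.}

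{\it Proof.} The inequality $2h(x)h(x')\le h(x)^2k(x')/k(x)+h(x')^2k(x)/k(x')$ gives
\be
Q(h)\ge\int mh^2\,\frac{Lk}{k}\,dx. \label{schur}
\ee
For bounded $h$ and $\chi=(1-|x|/\ell)_+$ one has
\be
Q(\chi h)-\int\chi^2mh\,Lh\,dx=\frac12\iint (mh)(x)\,g(x-x')\,(mh)(x')\,[\chi(x)-\chi(x')]^2dx\,dx'=O(1/\ell). \label{cut}
\ee
If $Lh=0$, then $L|h|\le0$. Applying (\ref{schur}) and (\ref{cut}) to $\chi|h|$ and letting $\ell\to\infty$ proves (a).

For stable $m$, (\ref{cut}) shows that a bounded $h\ge0$ with $Lh\le0$ obeys $mh\,Lh=0$ almost everywhere. A solution that changes sign has $L|h|<0$ everywhere, which proves (b).

Now let $\tilde u$ be a stable solution, $\tilde L$ its linearization, and $h=\tilde u-u\ge0$. Convexity of $f$ gives $\tilde Lh\le-zf_2\,g*(wh^2)$, so $h=0$. Conversely, for the minimal solution take $k=\partial_zu$ in (a) if $z<z_c$, and pass to the limit if $z=z_c$. $\square$

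{\bf Lemma 2.} {\it The admissible set is closed in $z>0$, and $z_c\le1$. For complex $(z,\beta)$ with $(|z|,{\rm Re}\,\beta)$ admissible, $u(x)\to u_\infty(z)$ as $x\to+\infty$. If such pairs tend to a real admissible pair, then $u$ converges uniformly on $x\ge0$.}

{\it Proof.} Take a convergent sequence of real admissible pairs. By the uniform bounds, a subsequence of the solutions converges locally uniformly to a bounded solution. Stability passes to the limit, so this limit is the minimal solution. The same argument applies to translates by $x_n\to+\infty$. Their limit is the minimal solution for $w\equiv1$, which exists only for $z\le1$ and equals $u_\infty$. This proves the statements for real parameters.

By Dini's theorem on $[0,+\infty]$, the series in $z$ converges uniformly in $x$ at each real admissible pair. Its tail is thus uniformly small at nearby real admissible pairs. The tail at $(z,\beta)$ is dominated by the tail at $(|z|,{\rm Re}\,\beta)$, and the statements are immediate for each separate term. $\square$

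We define $\beta_c$ as the largest $\beta$ with $z_c(\beta)=1$, and put $\Lambda=-\ln z_c$. The constant 1 is a supersolution when $zw\le1$, so $\beta_c\ge0$. Inequality (\ref{mass}) fails at $z=1$ for large $\beta$, so $\beta_c<\infty$. Comparison of the weights $zw$ gives $0<\Lambda(\beta_c+\delta)\le\delta\sup V$ for $\delta>0$.

{\bf Lemma 3.} {\it Let $m\to1$ at $+\infty$. A function $h>0$ on $[X,\infty)$ that satisfies $h\ge g*(mh\,1_{[X,\infty)})$ there is not exponentially small.}

{\it Proof.} Otherwise put $k=[\sinh\eta(x-X')]_+$ with $X'>X$ and $\eta$ so small that $\int kh<\infty$. One has $g*k\ge c_\eta k$, where $c_\eta=\int g\cosh\eta x\,dx>1$. Hence $\int kh\ge c_\eta\inf_{x\ge X'}m\int kh$, which is false for large $X'$. $\square$

\subsection{Extraction of coefficients}

We shall control $\sigma$ only inside its disc of convergence. The following estimate makes this sufficient. For real $\beta$ and $z=|z|e^{i\vartheta}$, with $|z|\le z_c$ bounded away from zero and $|\vartheta|\le\pi$,
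\be
|\partial_\vartheta^{\,n}\sigma|\le C_n|\vartheta|^{-2n}. \label{crude}
\ee

To prove it, strip each tree contributing to $u$ of its childless vertices, and call the rest its core. The one-vertex tree is harmless. After summation over the stripped vertices, a core vertex at $x$ with $j$ children in the core carries the factor
$$
zw(x)\left[f^{(j)}\big(zf_0\,(g*w)(x)\big)/j!-f_0\delta_{j0}\right].
$$
This is a polynomial in $z$ with nonnegative coefficients. For $j\le1$ two consecutive coefficients are bounded below, so its modulus is at most $e^{-{\rm const}\,\vartheta^2}$ times its value at $|z|$. At least half of the vertices of any tree have $j\le1$. For a core of size $l$, the $n$-th derivative of the weight is therefore at most $C_nl^ne^{-{\rm const}\,l\vartheta^2}\le C_n'|\vartheta|^{-2n}$ times the weight at $|z|$. Summing over cores gives the bound for $u$, and hence for $\sigma$. It is locally uniform in $\beta$.

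Now take Cauchy's integral for $Z_N$ over an admissible circle $|z|=z_*(1-C_0/N)$, and write $\lambda=1-z/z_*$. Let $\delta=O(N^{-\phi})$ and let $C_0$ be large. Suppose that on the arc $|\vartheta|\le N^{-1/3}$ the function $\sigma$ equals, up to $O(|\lambda|^K)$, a polynomial in $z$ plus finitely many terms $\lambda^\alpha S(\kappa\delta\lambda^{-\phi})$, where $\alpha>0$ and $S(v)=\sum S_nv^n$ is analytic at 0.

These terms also obey (\ref{crude}). Insert a smooth cutoff at the scale $N^{-1/3}$. The difference between $\sigma$ and its expansion contributes $O(z_*^{-N}N^{-K/3})$ from the arc. After $n$ integrations by parts it contributes $O(z_*^{-N}N^{-n/3})$ from the rest of the circle. For large $K$ the coefficient can thus be computed term by term, and Hankel's formula \cite{fs} gives
\be
[z^N]\,\lambda^\alpha S(\kappa\delta\lambda^{-\phi})=z_*^{-N}N^{-1-\alpha}
\left[\sum_n\frac{S_n\,(\kappa\delta N^\phi)^n}{\Gamma(n\phi-\alpha)}+o(1)\right]. \label{hankel}
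\ee

\section{Generating function in a half-space}

\subsection{The contact identity}

Integrate by parts and use $u'=g'*T$. Since $g'$ is odd, the region $x,x'<X$ drops out of the double integral, and
\be
z\int_{x\le X}F(u)\,dw=z\,w(X)F(u(X))-\iint_{x<X<x'}T(x)\,g'(x-x')\,T(x')\,dx\,dx'. \label{parts}
\ee
The measure $dw$ includes the jump at the wall. As $X\to\infty$, Lemma 2 gives $T\to u_\infty$, and the double integral tends to $u_\infty^2/2$. Therefore
\be
\frac12+z\int F(u)\,dw=E,\qquad E=zF(u_\infty)+\frac{1-u_\infty^2}{2}=\frac23\gamma\xi^3+O(\lambda^2). \label{contact}
\ee
The expansion follows from $dE/dz=F(u_\infty)$ and (\ref{bulk}). This identity is the classical wall theorem \cite{lebowitz} for an ideal gas of trees. It takes the place of the first integrals used in \cite{tne,bdg}.

\subsection{The zero mode}

For the rest of this Section fix $z=1$ and $\beta_0\le\beta_c$. We write $u_0,T_0,w_0,m,L$ for the quantities at this point. Note that $m\to1$ at $+\infty$. Let $\B_\eta$ be the space of continuous functions on $[0,\infty)$ with norm $\|h\|_\eta=\sup e^{-\eta x}|h|$.

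The operator $L$ is a compact perturbation of the Wiener--Hopf operator with symbol $1-\hat g$. In a narrow strip around the real axis this symbol has only one zero, a double zero at the origin. By Krein's theorem \cite{krein}, a Wiener--Hopf operator with integrable kernel and nonvanishing symbol is Fredholm on bounded continuous functions, and its index is minus the winding number of the symbol. The weight $e^{\mp\eta x}$ shifts the symbol to one side of the double zero. So for small $\eta>0$ the index of $L$ is $+1$ on $\B_\eta$ and $-1$ on $\B_{-\eta}$.

By Lemmas 1(b) and 3, $L$ is injective on $\B_{-\eta}$, and its range there has codimension one. Every solution $\psi\in\B_{\eta'}$ of $L\psi=0$ with $0<\eta'<\eta$ annihilates this range through the pairing $\int m\psi\,(\cdot)$. The kernel in $\B_{\eta'}$ thus has dimension at most one. Combining this with the index, we obtain two facts.
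\begin{itemize}
\item[(L1)] For all small $\eta>0$, $L$ maps $\B_\eta$ onto itself. Its kernel is spanned by one real subexponential function $\psi$.
\item[(L2)] For continuous exponentially small $J$, the equation $L\zeta=J$ has an exponentially small solution if and only if $\int m\psi J=0$.
\end{itemize}
Choose $x_0$ with $\psi(x_0)\ne0$. Then (L1) implies
\be
\|h\|_\eta\le C_\eta\big(\|Lh\|_\eta+|h(x_0)|\big). \label{apriori}
\ee

\subsection{Reduction to a scalar equation}

Let $z=1-\lambda$ and $\beta=\beta_0+\delta$ be complex and close to $(1,\beta_0)$, with $(|z|,{\rm Re}\,\beta)$ admissible. The difference $y=u-u_0$ obeys
\be
Ly=g*\N(y),\qquad \N(y)=(1-\lambda)\,w_0e^{\delta V}f(u_0+y)-T_0-my. \label{N}
\ee
By (L1) this equation has a unique formal solution $Y=s\psi+\lambda Y_\lambda+\delta Y_\delta+\dots$, a power series in $(s,\lambda,\delta)$ with subexponential coefficients, such that $Y(x_0)=s\psi(x_0)$. A subscript $K$ will denote truncation at degree $K$.

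For the true solution define $s=y(x_0)/\psi(x_0)$ and $\rho=|s|+|\lambda|+|\delta|$. We claim that for every $K$ and $\eta>0$
\be
y=Y_K+O(\rho^{K+1})\quad\mbox{in }\B_\eta. \label{exp}
\ee
The proof uses a scale of weighted spaces, as in centre manifold theory \cite{vvg}. One has $|\N(y)|\le C(|\lambda|+|\delta|+|y|\sup|y|)$, and $\sup|y|\to0$ by Lemma 2. So (\ref{apriori}) gives $|y(x)|\le C\rho_x$, where $\rho_x=\rho\,e^{\eta'x}$ and $\eta'=\eta/(K+1)$. Assume that $y=Y_{j-1}+O(\rho_x^{\,j})$. Then
$$
\N(y)=[\N(Y)]_j+O(\rho_x^{\,j+1}).
$$
Where $\rho_x\le1$, this follows from Taylor's formula, since $\N$ has no term linear in $y$ alone. Where $\rho_x>1$, it holds because $\N(y)$ is bounded. Applying (\ref{apriori}) to $y-Y_j$ completes the induction.

Insert (\ref{exp}) into (\ref{contact}). For every $K$ the number $s$ then satisfies
\be
P_K(s,\lambda,\delta)=E+O(\rho^{K+1}),\qquad P=\frac12+(1-\lambda)\int F(u_0+Y)\,d\big(w_0e^{\delta V}\big). \label{red}
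\ee
Here $P$ is a formal power series without constant term. Everything that follows rests on its first few coefficients.

The coefficient of $s$ is $P_s=\int\psi f(u_0)\,dw_0$. Differentiating (\ref{dyson}) in $x$ gives $Lu_0'=J$, where $J=g*(f(u_0)\,dw_0)$ is exponentially small and $\int m\psi J=P_s$. Hence (L1) and (L2) give
\be
P_s=0\quad\Longrightarrow\quad u_0'=\zeta+c\,\psi,\qquad L\zeta=J, \label{alt}
\ee
with $\zeta$ exponentially small and $c$ a constant. There are two possibilities.
\begin{itemize}
\item[--] If $c\ne0$, then $\psi$ is bounded. By Lemma 1(b) it has constant sign. It is then integrable, because $\int_0^Xu_0'$ is bounded.
\item[--] If $c=0$, then $u_0-1$ is exponentially small. We call such a profile {\it flat}.
\end{itemize}
A flat profile has exponentially small $u_0'$, so it is incompatible with $c\ne0$.

\subsection{Flat profiles}

Write $h\simeq q$ if $h-q$ is exponentially small.

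{\bf Lemma 4.} {\it Let the profile be flat. Then $\psi\simeq a_\psi+b_\psi x$ with $(a_\psi,b_\psi)\ne(0,0)$, and
\be
\int m\psi\,Lh\,dx=a\,b_\psi-b\,a_\psi\qquad\mbox{if }h\simeq a+bx. \label{wr}
\ee
If $h$ is subexponential and $Lh\simeq$ a polynomial, then $h\simeq$ a polynomial. The latter is affine if $Lh\simeq0$.}

{\it Proof.} For a polynomial $q$ one has $Lq\simeq q-g*q$, and this vanishes for affine $q$. The functional $\int m\psi Lq$ vanishes on some affine $q\ne0$. By (L2) this $q$ differs from an element of the kernel by an exponentially small function. This proves the first claim.

Next, $\int_0^Xm(\psi Lh-hL\psi)$ equals the integral of $g(x-x')m(x)m(x')[h(x)\psi(x')-\psi(x)h(x')]$ over $x<X<x'$. It tends to $(ab_\psi-ba_\psi)\int_0^\infty x^2g$, which is (\ref{wr}).

Finally, $q\mapsto q-g*q$ maps polynomials onto polynomials, so we may assume $Lh\simeq0$. By (\ref{wr}) we can subtract an affine function from $h$ so that $\int m\psi Lh=0$. Now apply (L2) and (L1). $\square$

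\section{Partition function away from the threshold}

\subsection{The desorbed phase}

Let $\beta_0<\beta_c$ and $k=\partial_\beta u$ at $z=1$. Since $u$ is convex in $\beta$,
$$
0<k\le\frac{u|_{\beta_c}-u_0}{\beta_c-\beta_0}\to0\quad(x\to\infty),\qquad Lk=g*(VT_0)>0 .
$$
By Lemma 1(a), $\psi$ is unbounded. The profile is not flat either: otherwise Lemma 4 would make $k$ exponentially small, contrary to Lemma 3. Both possibilities in (\ref{alt}) are excluded, so $P_s\ne0$.

Apply the implicit function theorem to (\ref{red}) at $\delta=0$. It expands $s$ in powers of $\lambda^{1/2}$ to any order, and the first non-integer power is $\frac23\gamma^{-1/2}\lambda^{3/2}/P_s$. The coefficient of $s$ in $\sigma$ is $T_0\psi$. Thus (\ref{hankel}) yields
\be
Z_N(x)\sim\frac{T_0(x)\,\psi(x)}{2\sqrt{\pi\gamma}\,P_s}\;N^{-5/2}. \label{des}
\ee
Since $Z_N\ge0$, the function $\psi/P_s$ is nonnegative. It is strictly positive because $\psi=g*(m\psi)$.

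\subsection{The adsorbed phase}

Let $\beta>\beta_c$, and linearize at $z=z_c<1$. Now $m\to z_cf'(u_\infty)<1$, so $L$ has index zero on $\B_0$. If $L$ were invertible, the implicit function theorem and Lemma 2 would continue $u$ analytically through $z_c$, contrary to Pringsheim's theorem. By Lemma 1(b) the kernel is therefore spanned by one function $\psi_\beta>0$. This function is exponentially small, because for large $X$ the map $h\mapsto g*(mh1_{x>X})$ is a contraction on both $\B_0$ and $\B_{-\eta}$.

The range of $L$ is then the annihilator of $m\psi_\beta$. Put $\lambda=1-z/z_c$. The analytic Lyapunov--Schmidt reduction gives $u=u|_{z_c}+s\psi_\beta+O(|s|^2+|\lambda|)$, where
$$
I_3s^2-I_1\lambda=O(|s|^3+|s\lambda|+|\lambda|^2).
$$
So $u$ is analytic in $\lambda^{1/2}$, with $s\sim-(I_1\lambda/I_3)^{1/2}$. The sign is fixed by monotonicity in $z$. From (\ref{hankel}),
\be
Z_N(x)\sim\left(\frac{I_1}{4\pi I_3}\right)^{1/2}T(x)\,\psi_\beta(x)\,N^{-3/2}z_c^{-N}.
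\ee
This proves (i).

The right-hand side of (\ref{contact}) is analytic at $z_c<1$. The term of order $\lambda^{1/2}$ on the left must therefore vanish:
\be
\int f(u)\,\psi_\beta\,dw=0\qquad\mbox{at }z=z_c. \label{orth}
\ee

\section{The three types of threshold}

From now on $\beta_0=\beta_c$ and $\lambda=1-z$. At the point $z=z_c(\beta_c+\delta)$, $\delta>0$, the function $\psi_\beta$ obeys $L\psi_\beta=g*(\N'(y)\psi_\beta)$, and $\sup|\N'(y)|\to0$ as $\delta\downarrow0$. Normalize it by $\psi_\beta(x_0)=\psi(x_0)>0$. The induction that proved (\ref{exp}) now gives $\psi_\beta=\partial_sY_K+O(\rho^K)$ in $\B_\eta$. Thus (\ref{orth}) becomes
\be
\partial_sP_K=O(\rho^K)\qquad\mbox{at }z=z_c(\beta_c+\delta). \label{fold}
\ee
Letting $\delta\downarrow0$, we find that $\psi>0$ and $P_s=0$ at the threshold.

By (\ref{alt}) and Lemma 4 there are exactly three cases. Either $c\ne0$ (class I), or the profile is flat and we can normalize $\psi\simeq1$ (class T) or $\psi\simeq x+a_\psi$ (class II). This is the trichotomy in (ii).

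\subsection{The scalar equation in the class I}

Suppose that $Lh=g*\nu$, with $h$ and $\nu$ subexponential and $\nu=0$ for $x<0$. The symmetry of $g$ and (\ref{alt}) give
$$
\int hf(u_0)\,dw_0=\int J\,(mh+\nu)=\int\nu\,[g*(m\zeta)+J]=\int\nu\,(u_0'-c\psi).
$$
We apply this to the coefficients of $\lambda$, $\delta$ and $s^2$ in $Y$. For them $\nu$ equals $-T_0$, $VT_0$ and $\frac12w_0f''(u_0)\psi^2$ respectively. The corresponding coefficients of $P$ are
\begin{align*}
-\int F(u_0)\,dw_0-\int T_0\,(u_0'-c\psi)&=cI_1,\\
\int F(u_0)\,d(Vw_0)+\int VT_0\,(u_0'-c\psi)&=-cI_V,\\
\frac12\int f'(u_0)\psi^2dw_0+\frac12\int w_0f''(u_0)\psi^2(u_0'-c\psi)&=\frac12\int\psi^2dm-cI_3=-cI_3 .
\end{align*}
In the first two lines, the terms without $c$ form total differentials of functions vanishing at $\pm\infty$. In the third, $\int\psi^2dm=-2\int m\psi\;g'*(m\psi)=0$, because $\psi$ is integrable and $g'$ is odd.

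Give $s,\delta,\lambda$ the weights $2,4,4$. Then
\be
P-E=c\,(I_1\lambda-I_V\delta-I_3s^2)+\mbox{terms of weight}\ge6. \label{nfI}
\ee

\subsection{The scalar equation in the classes T and II}

By Lemma 4 every coefficient of $Y$ is a polynomial in $x$ up to an exponentially small function. In particular $s\psi+\delta Y_\delta\simeq a+bx$, where $a$ and $b$ are linear forms in $(s,\delta)$. Eq.~(\ref{wr}) gives $I_V\delta=ab_\psi-ba_\psi$. Therefore
\be
\begin{array}{lll}
\mbox{class T:}\quad & a=s+{\rm const}\cdot\delta,\quad & b=-I_V\delta;\\
\mbox{class II:} & b=s+{\rm const}\cdot\delta, & a=I_V\delta+a_\psi b.
\end{array} \label{ab}
\ee
In both classes we can use $(a,b,\lambda)$ as variables. We give them the weights $2,3,4$.

Let $1+q$ and $1+r$ be the polynomial parts of $u_0+Y$ and of $zwf(u_0+Y)$. They obey $r=zf(1+q)-1$ and $q=g*r=r+r''+\dots$, where the dots denote higher even derivatives. Formula (\ref{parts}) holds for formal series as well, and gives
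$$
P=\lim_{X\to\infty}\big[zF(1+q)-q-B\big](X),\qquad B(X)=\iint_{x<X<x'}r(x)\,g'(x-x')\,r(x')\,dx\,dx' .
$$
Each coefficient of the bracket is a polynomial in $X$ with a finite limit. It is thus constant, and we may put $X=0$.

By Taylor's formula $B$ is a quadratic form in $r,r',\dots$ with constant coefficients. It is determined by the relation $B'=rq'$, which gives
$$
B=\tfrac12q^2-\tfrac12(q-r)^2-\tfrac12r'^2+\mbox{terms }r^{(i)}r^{(j)}\mbox{ with }i,j\ge1,\ i+j\ge4 .
$$
At $X=0$ we have $q=a$ and $r'=b$ up to terms of weight at least 4. The quantities $q-r$ and $r^{(j)}$, $j\ge2$, have weight at least 4. Finally $F(1+q)=q+q^2/2+\gamma q^3/3+\dots$. Hence $P=b^2/2+\gamma a^3/3-\lambda a$ up to terms of weight at least 7. Since $\lambda=\gamma\xi^2$, this can be written as
\be
P-E=\frac{b^2}{2}-\frac\gamma3\,(a+\xi)^2(2\xi-a)+\mbox{terms of weight}\ge7. \label{nf}
\ee

\subsection{The free energy}

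At $z=z_c(\beta_c+\delta)$ both (\ref{red}) and (\ref{fold}) hold, and $\Lambda\sim\lambda$. Take any sequence $\delta\downarrow0$. Rescale the variables according to their weights so that the largest has modulus one, and pass to a convergent subsequence. The limit is nonzero. At this limit the leading part of (\ref{nfI}) or (\ref{nf}) vanishes together with its $s$--derivative.

In the class I this gives $s=0$ and $I_1\lambda=I_V\delta$. In the class II it gives $b=0$ and $a=I_V\delta\ge0$, hence $2\xi=I_V\delta$. In the class T it gives $a=\pm\xi$, and the root $a=\xi$ leads to $(I_V\delta)^2=\frac83\gamma\xi^3$. These three relations are (\ref{free}).

It remains to exclude $a=-\xi$, $b=0$ in the class T. This root would mean $\lambda\gg\delta^{4/3}$, so it suffices to prove $\Lambda=O(\delta^{4/3})$. Take a smooth function $k$ with $k=0$ for $x\le1$ and $k=x$ for $x\ge2$. Put
$$
\bar y=\delta\,[Y_\delta(x)+I_V\,\ell\,k(x/\ell)],\qquad \ell=\delta^{-1/3}.
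$$
By (\ref{ab}) the linear growth cancels, so $\bar y=O(\delta^{2/3})$ uniformly on $x\ge0$. Moreover
$$
L\bar y=\delta\,g*(VT_0)+O(\delta/\ell),\qquad
g*\N(\bar y)=\delta\,g*(VT_0)-\lambda u_0+O(\delta^{4/3}+\lambda\delta^{2/3}).
$$
The function $u_0$ is bounded away from zero on $x\ge0$. So $u_0+\bar y$ is a positive supersolution for $\lambda=C\delta^{4/3}$ with $C$ large and $\delta$ small. This completes the proof of (ii).

\section{The crossover and the number of adsorbed monomers}

Consider the connected complex region
\be
\Omega:\qquad 0<|\lambda|<\lambda_0,\qquad 1-|z|\ge|\lambda|^4,\qquad|\delta|\le\varepsilon\,(1-|z|)^\phi .
\ee
By (\ref{free}), for small $\varepsilon$ and $\lambda_0$ it lies inside the domain where $u$ is analytic. Let $p$ denote $s$, $a$ or $b$ in the classes I, T, II respectively. Put
\be
p=-A_0\,\lambda^{\theta-1}S,\qquad v=\kappa\delta\lambda^{-\phi},\qquad\omega=\lambda^{1/4}.
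\ee
The quantity $S$ is bounded in $\Omega$. Otherwise the pure power $p^2$ or $p^3$ in (\ref{nfI}) or (\ref{nf}) would dominate all other terms of (\ref{red}).

After division by the leading power of $\lambda$, Eq.~(\ref{red}) takes the form $G(S,v,\omega)=O(\omega^K)$. Here $G$ is analytic, and $K$ can be made as large as desired by raising the order of truncation. At $\omega=0$ the equation reads
\be
\mbox{I: }\ S^2=1-v;\qquad \mbox{T: }\ (1-S)^2(2+S)=4v^2;\qquad \mbox{II: }\ S^2=(1+2v)^2(1-v). \label{curves}
\ee
For $\delta=0$ and real $\lambda>0$ we have $s<0$, so $S>0$. By connectedness, $S$ stays near 1 throughout $\Omega$.

In the classes I and II this root is simple. Hence $S$ agrees up to $O(\omega^K)$ with an analytic function of $(v,\omega)$.

In the class T the root is double, and the same conclusion needs an argument. The Weierstrass preparation theorem in $S$, followed by the Morse lemma in $v$, brings the equation to the form
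\be
(S-\bar S)^2=H^2-R(\omega)+O(\omega^K). \label{morse}
\ee
Here $\bar S(v,\omega)$, $H(v,\omega)$ and $R(\omega)$ are analytic, $H(0,0)=R(0)=0$, and $\partial_vH\ne0$.

For small real $\omega>0$, the true $S$ is analytic in $v$ in a fixed disc. By Rouch\'e's theorem the left-hand side of (\ref{morse}) has a zero near $v=0$. Since it is a square, its $v$--derivative vanishes there too. Cauchy's estimate then gives $H=O(\omega^K)$ at this point, and so $R=O(\omega^K)$. As $R$ is analytic, this bound holds for complex $\omega$ as well. Therefore
$$
(S-\bar S-H)(S-\bar S+H)=O(\omega^K)\qquad\mbox{in }\Omega .
$$

For fixed $\lambda$, the allowed disc of $v$ has radius at least ${\rm const}\,|\omega|^9$. It contains a concentric circle of at least half that radius on which $|H|\ge{\rm const}\,|\omega|^9$. On this circle one and the same factor is $O(\omega^{K-9})$, and by the maximum principle the bound holds inside. The two factors differ by $2H$, so they cannot both be this small on the whole disc of half the radius. By continuity, the choice of the factor does not depend on $\lambda$. After halving $\varepsilon$ we thus have $S=\bar S\pm H+O(\omega^{K-9})$ with a fixed sign. Since $u$ increases with $\beta$, the branch is the one decreasing in $v$.

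At $\omega=0$ the selected branches of (\ref{curves}) are
\be
S_{\rm I}=\sqrt{1-v},\qquad S_{\rm T}=2\cos\Big(\frac\pi3+\frac23\arcsin v\Big),\qquad S_{\rm II}=(1+2v)\sqrt{1-v}.
\ee
By (\ref{exp}), $\sigma$ is a polynomial in $(p,\lambda,\delta)$ up to a negligible error. The terms without $p$ do not contribute to $Z_N$ at large $N$. The others add up to $p\,[T_0\psi+O(\rho)]$. We expand them in powers of $\omega$ and use (\ref{hankel}); the arc required there lies in $\Omega$ when $C_0$ is large. The result is (\ref{cross}) with
\be
M_n=S^{(n)}(0)\,\frac{\Gamma(1-\theta)}{\Gamma(n\phi+1-\theta)} .
\ee

The derivatives are
$$
S_{\rm I}^{(n)}(0)=\frac{\Gamma(n-\frac12)}{\Gamma(-\frac12)},\qquad
S_{\rm T}^{(n)}(0)=\frac{2^n\Gamma(\frac n2+\frac13)\Gamma(\frac n2-\frac13)}{\Gamma(\frac13)\Gamma(-\frac13)},\qquad
S_{\rm II}^{(n)}(0)=\frac{3(n-\frac12)\Gamma(n-\frac32)}{\Gamma(-\frac12)} .
$$
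The middle formula follows from $(1-v^2)S_{\rm T}''-vS_{\rm T}'+\frac49S_{\rm T}=0$. The duplication and triplication formulas for $\Gamma$ now give the values of $M_n$ in Table~\ref{tab}. This proves (iii).

Let $N_V=\sum_iV(x_i)$. For a square well this is the number of monomers in the well. The ratio $Z_N|_{\beta_c+\delta}/Z_N|_{\beta_c}$ is the average of $e^{\delta N_V}$ at the threshold. So (\ref{cross}) shows that $\kappa N_V/N^\phi$ converges in law, with all moments, to a variable with moments $M_n$. In the class I the limit is the constant 1, and a finite fraction of the polymer is adsorbed already at the threshold. In the class T it is a multiple of the inverse square root of a one-sided stable variable of index $2/3$. In the class II it is twice the square root of a Gamma variable of shape $3/4$.

\section{Walls of the three types}

In this Section $z=1$. We use a simple criterion. If $u\le1$ and $u\not\equiv1$ on $x\ge0$, then
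\be
Lu=g*\big(w\,[f(u)-uf'(u)]\big)>0. \label{crit}
\ee
By Lemma 1(a) there is then no bounded zero mode, so a threshold with such a profile is of class II.

{\it Positivity of the threshold.} At $\beta=0$ we have $w\le1$ and $u<1$. By convexity of $f$, $1-u\ge g*(m(1-u))$, so by Lemma 3 the profile is not flat. Together with (\ref{crit}) this excludes all three classes. Hence $\beta_c>0$, and (\ref{des}) applies in particular to the model of \cite{tne}.

{\it Class II.} We prescribe the solution and read off the potential. For $\mu\ge0$ put
\be
T_\mu=1_{[0,\infty)}+\mu\,1_{[0,1]},\qquad u_\mu=g*T_\mu,\qquad w_\mu=T_\mu/f(u_\mu).
\ee
Write $\ln w_\mu=V-U$ on $x\geq0$, with $U,V$ as in Section II. Then $u_\mu$ is a flat solution of (\ref{dyson}) at $\beta=1$. Whenever $m_\mu=T_\mu f'(u_\mu)/f(u_\mu)$ is stable, this solution is minimal. In that case $\beta_c=1$, because desorbed profiles are not flat.

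For $\mu=0$ the criterion (\ref{crit}) gives both stability and the class II. For the monomers and bonds of \cite{tne} this wall is
$$
U=0,\qquad V(x)=2\ln\frac{4}{3+{\rm erf}(x/2)} .
$$

For the bond distribution $g=e^{-|x|}/2$, every purely attractive wall ($U=0$) is of class II. Indeed, in this case $u''=u-wf(u)\le0$ for $x>0$, while $u\to1$ and $u'(0)=u(0)>0$. So (\ref{crit}) applies.

{\it Class T.} For $h=1_{[0,1]}/m_\mu$ one finds, as $\mu\to\infty$,
$$
Q(h)\to\Big(\frac1d-1\Big)\int_0^1g*1_{[0,1]}\,dx<0 .
$$
Let $\mu_*$ be the infimum of the values of $\mu$ for which $m_\mu$ is unstable. Stability is a closed condition, so $w_{\mu_*}$ is at its threshold and has a flat profile. We show that its zero mode is bounded.

Take unstable values $\mu_n\downarrow\mu_*$. The operator $\sqrt{m_{\mu_n}}\;g*(\sqrt{m_{\mu_n}}\,\cdot\,)$ on $L^2(0,\infty)$ is a compact perturbation of a contraction. Its top eigenvalue is $1+e_n>1$, and $e_n\to0$ by norm continuity. The corresponding eigenfunctions give $h_n>0$, vanishing at infinity, with $g*(m_{\mu_n}h_n)=(1+e_n)h_n$.

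For small $\eta$, the function $k=2-e^{-\eta x}$ obeys $g*(m_{\mu_n}k)<k$ beyond some $X$ independent of $n$. So $h_n/k$ attains its maximum over $x\geq 0$ in $[0,X]$. Normalize this maximum to 1. The $h_n$ are then uniformly bounded and equicontinuous, and a subsequence converges to a nonzero bounded zero mode. Thus $w_{\mu_*}$ is of class T.

{\it Class I.} Let $g$ be log-concave, and place a well behind a barrier:
$$
V=1_{[0,1]},\qquad U=U_0\,1_{(1,\ell+1]} .
$$
At $\beta_c$, inequality (\ref{mass}) gives $\int_0^1T\le M$, with $M$ independent of $U_0$ and $\ell$. Choose $U_0$ and $\ell>1$ so large that $e^{-U_0}f(1+Mg(0))\le\frac12$ and $2Mg(\ell)<g(1)$. By log-concavity, $2Mg(x-1)<g(x-\ell)$ for all $x\ge\ell+1$.

We claim that every iterate of (\ref{dyson}) has $T\le\frac12$ on the barrier and $T\le1$ beyond it. The first bound is preserved by the choice of $U_0$. The second is preserved because, for $x\geq\ell+1$,
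$$
\int_{-\infty}^{\ell+1}g(x-x')\,[1-T(x')]\,dx'\ge\tfrac12\,g(x-\ell)-Mg(x-1)>0 .
$$
The same inequality holds in the limit. Beyond the barrier it gives $1-u>0$ and, by convexity of $f$,
$$
1-u\ge g*\big(m(1-u)1_{x>\ell+1}\big).
$$
By Lemma 3 the profile is not flat, so the wall is of class I. The proof of the Theorem is complete.

\section{Discussion}

The exponent $\theta=\frac52$ of \cite{tne} is exact for the integral equation, and it holds for every wall in the desorbed phase. Formula (\ref{des}) gives the amplitude with no adjustable boundary value. In fact the contact identity fixes that value: for a bare wall at $\epsilon=\frac12$ it gives $t_0=2^{1/3}$, in place of the value $t_0=1$ adopted in \cite{tne}.

At the threshold the branched polymer differs from a linear chain, because the shape of the potential decides the order of the transition. The continuum equation $y''=\lambda-\gamma y^2$ offers a heuristic picture of the results proved above. At $\lambda=0$ a profile that is not flat behaves as $y\approx-6/(\gamma x^2)$. The side branches then act on a linear path through the tree as a repulsive potential $12/x^2$, whose zero mode $x^{-3}$ is normalizable. If the wall binds the polymer while this repulsion is still present, the transition is of first order. If the attraction first cancels the depletion of the side branches, it is of second order. The class T is the borderline case.

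The name ``tricritical'' is borrowed from the Landau theory of wetting \cite{cahn,nf}, where first order and critical wetting meet in a similar way. The class II has the crossover exponent predicted by Janssen and Lyssy \cite{janssen}. The other two classes show that for ideal polymers this value is not universal with respect to the wall potential. The limit law in the class T is, up to scale, the one found by Bousquet-M\'elou \cite{bm} for the number of vertices of a free lattice tree at a given level. This agrees with the picture of a tricritical wall as a reflecting one, and it is an independent check of (\ref{cross}).

Two questions are left open. We have not determined the class of the plain square well for Gaussian bonds. Also, all our statements concern ideal polymers, and they do not decide whether the classes I and T survive in the presence of excluded volume.

\end{document}
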